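\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[OT2,T1]{fontenc}

\newtheorem*{introtheorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
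\DeclareMathOperator{\ord}{ord}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\begin{document}

\title{A single model for local-global principles over semi-global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harbater, Hartmann, Karemaker, and Pop expressed the valuative obstruction to the local-global principle for torsors over a semi-global field as a direct limit over all regular models. We remove the limit for all linear algebraic groups in residue characteristic zero, and for all tamely ramified reductive groups in any residue characteristic. One explicit model suffices, and on it one may use either the divisors or a single finite set of patches. This answers a question of Gille and Parimala for these groups. In general the answer is negative: in each positive residue characteristic, we construct a torus for which no finite set of patches on any regular model suffices.
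\end{abstract}

\maketitle

\section*{Introduction}

A local-global principle for a linear algebraic group $G$ over a field $F$ says that a $G$-torsor is trivial once it is trivial over each member of a given family of overfields $F_i$. Its failure is measured by the kernel of $H^1(F,G)\to\prod_i H^1(F_i,G)$. A global field has one natural family of overfields. A \emph{semi-global field}, that is, the function field $F$ of a curve over a complete discretely valued field $K$, has several, and so the resulting kernels have to be compared.

Some of these families come from valuations. The completions of $F$ at all non-trivial valuations whose valuation ring contains that of $K$, at those of rank one, and at the discrete ones give kernels $\Sha_{\Omega_F}$, $\Sha_{\Omega^1_F}$, and $\Sha_{\mathrm{dvr}}$. Others come from a regular projective model $\X$ of $F$ with closed fiber $X$. The complete local rings at the points of $X$ give a kernel $\Sha_X$, and those at the codimension one points of $\X$ give a kernel $\Sha_{\X^{(1)}}$. Finally, a finite set $\cP\subset X$ cuts $X$ into finitely many patches, whose fields give a kernel $\Sha_\cP$. Patching identifies this last kernel with a set of double cosets. For every $G$ we have
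\begin{equation}\label{eq:chain}
\Sha_\cP\subseteq\Sha_X\subseteq\Sha_{\Omega_F}\subseteq\Sha_{\Omega^1_F}\subseteq\Sha_{\mathrm{dvr}}\subseteq\Sha_{\X^{(1)}}.
\end{equation}
The second inclusion is part of the main theorem of Harbater, Hartmann, Karemaker, and Pop \cite[Theorem~3.4]{HHKP}, who also prove that $\varinjlim_\X\Sha_X=\Sha_{\Omega_F}=\Sha_{\Omega^1_F}$.

Gille and Parimala \cite{GP} showed that this limit equals $\Sha_{\mathrm{dvr}}$ for connected reductive $G$, under two hypotheses on the residue characteristic $p$. It must not divide the order of the Weyl group, and $G$ must become an inner form over a Galois extension of degree prime to $p$. In both papers the model depends on the torsor. Gille and Parimala ask whether a single model and a single set of patches suffice for all torsors, and they point to a theorem of Suresh \cite{Su} for inner type $A_{n-1}$ with $n$ prime to $p$ as a first case. For groups with good reduction on the whole model, comparisons of this kind appear in \cite[Section~8]{HHK15}, \cite{tori}, and \cite{constant}; see also \cite{GPS} and \cite{BrSc}.

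We allow reductive groups to be disconnected, and call one \emph{tame} if it splits over a tamely ramified extension at each divisorial valuation. Our first result is the following (see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).

\begin{introtheorem*}
Let $G$ be a linear algebraic group over a semi-global field $F$. Suppose that the residue characteristic of $K$ is zero, or that $G$ is reductive and tame. Then there are a regular model $\X$ and a finite set $\cP\subset X$ such that
\[
\Sha_\cP(F,G)=\Sha_X(F,G)=\Sha_{\Omega_F}(F,G)=\Sha_{\mathrm{dvr}}(F,G)=\Sha_{\X^{(1)}}(F,G).
\]
\end{introtheorem*}

For reductive $G$, one can take any model on which the closed fiber and the locus of bad reduction of $G$ form a strict normal crossings divisor. One can then take any $\cP$ that contains the crossing points and meets each component of $X$. The prime $p$ may divide the orders of the Weyl group and of the group of components. The tameness hypothesis cannot be dropped (see Theorem~\ref{thm:wild}).

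\begin{introtheorem*}
For each prime $p$ there are a semi-global field $F$ of characteristic zero and residue characteristic $p$, and a torus $G$ over $F$, such that $\Sha_\cP(F,G)\neq\Sha_X(F,G)$ for every regular model $\X$ and every $\cP$.
\end{introtheorem*}

To prove the first theorem, we avoid blowing up and instead extend the group and the torsor to a root stack over $\X$. The order of the roots may be divisible by $p$. This follows the description of parahoric group schemes by equivariant reductive groups in \cite{BaSe}. The main step lifts a section from a punctured branch to a two-dimensional neighborhood. It adapts the proof of the Cartan decomposition by Alper, Heinloth, and Halpern-Leistner \cite{AHH}. The second theorem rests on a computation with symbols in $K_2$. It concerns only the first inclusion in~\eqref{eq:chain}. For wildly ramified groups in general, we do not decide whether the limit over models is attained, or whether it equals $\Sha_{\mathrm{dvr}}$.

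\section{Root stacks and reductive models}

Let $K$ be a complete discretely valued field with valuation ring $T$, uniformizer $t$, and residue field $k$. Let $F$ be a semi-global field over $K$. A \emph{regular model} $\X$ is a regular integral flat projective $T$-scheme with function field $F$, and $X$ denotes its reduced closed fiber. A valuation is \emph{divisorial} if it comes from a codimension one point of a regular model. In this section we recall the fields used in patching, and then extend tame groups and their locally trivial torsors to a root stack.

For $P\in\X$, let $\wh R_P$ be the complete local ring at $P$. For a non-empty affine open $U\subset X$ meeting only one component of $X$, let $R_U=\bigcap_{P\in U}\mc O_{\X,P}$. Its $t$-adic completion $\wh R_U$ is the ring of the formal completion of $\X$ along $U$. A \emph{branch} $\wp$ at a closed point $P$ is a height one prime of $\wh R_P$ containing $t$, and $\wh R_\wp$ is the completed localization of $\wh R_P$ at $\wp$. The fraction fields of these complete rings are $F_P$, $F_U$, and $F_\wp$. We have $F_U\subset F_P$ if $P\in U$, and $F_U\subset F_\wp$ if $\wp$ lies on the closure of $U$.

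A \emph{patching set} is a finite set $\cP$ of closed points that meets each component of $X$ and contains all points lying on more than one component. Write $\mc U$ for the set of connected components of $X\smallsetminus\cP$. Then $\Sha_\cP(F,G)$ consists of the classes that become trivial over $F_P$ and $F_U$ for all $P\in\cP$ and $U\in\mc U$. By \cite[Corollary~3.6]{HHK15}, comparing trivializations over the branches at the points of $\cP$ gives a bijection
\begin{equation}\label{eq:cosets}
\Sha_\cP(F,G)\;\cong\;\prod_{U\in\mc U}G(F_U)\Big\backslash\prod_\wp G(F_\wp)\Big/\prod_{P\in\cP}G(F_P).
\end{equation}

By a \emph{reductive} group scheme we mean a smooth affine group scheme $\cG$ such that $\cG^0$ has connected reductive geometric fibers and $\cG/\cG^0$ is finite \'etale. We freely identify actions of diagonalizable groups on affine schemes with gradings. Invariant sections then correspond to graded homomorphisms. The next two lemmas are standard.

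\begin{lemma}\label{lem:hensel}
Let $S$ be a ring graded by an abelian group, and let $I$ be a homogeneous ideal such that $S_\chi=\varprojlim_j(S/I^j)_\chi$ for every degree $\chi$. If $B$ is a smooth graded $S$-algebra, then every graded $S$-algebra homomorphism $B\to S/I$ lifts to a graded one $B\to S$.
\end{lemma}

\begin{proof}
It suffices to lift a graded homomorphism $B\to S/I^j$ to $S/I^{j+1}$. By smoothness there is a lift $\psi$, possibly not graded. For $f\in B$ of degree $\chi$, let $\psi_0(f)$ be the component of $\psi(f)$ of degree $\chi$. The other components lie in the square zero ideal $I^j/I^{j+1}$. Comparing components in $\psi(fg)=\psi(f)\psi(g)$ therefore shows that $\psi_0$ is multiplicative. Its additive extension is a graded lift.
\end{proof}

The hypothesis holds if $I$ is nilpotent. By the theorems of Krull and Chevalley, it also holds if $S$ is a Noetherian domain, $I\ne S$, the ring $S_0$ is complete local, and each $S_\chi$ is finite over $S_0$.

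\begin{lemma}\label{lem:purity}
Let $S$ be a regular integral Noetherian scheme of dimension two, and let $S^\circ$ be the complement of finitely many points of codimension two. Reductive group schemes over $S^\circ$, and torsors under them, extend uniquely to $S$. So do equivariant structures for a diagonalizable group that acts on $S$ and preserves $S^\circ$.
\end{lemma}

\begin{proof}
A scheme that is flat and affine over $S$ is the relative spectrum of the direct image of its structure sheaf over $S^\circ$. So morphisms between such schemes, as well as gradings, extend uniquely from $S^\circ$. It remains to extend the underlying schemes.

Finite \'etale covers of $S^\circ$ extend by purity of the branch locus. Torsors over $S^\circ$ under a reductive $S$-group with connected fibers extend by \cite[Th\'eor\`eme~6.13]{CTS}. Now let $\cG$ be reductive over $S^\circ$. Since $S^\circ$ is normal, the quasi-split inner form of $\cG^0$ is the twist of a split group by a finite Galois cover, and so it extends. The group $\cG^0$ is the twist of this form by a torsor under its adjoint group, and so it extends too. Finally, let $\cZ$ be a $\cG$-torsor, for example $\cG$ itself. We first extend the finite \'etale cover $\cZ/\cG^0$, and then the $\cG^0$-torsor $\cZ\to\cZ/\cG^0$.
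\end{proof}

Call a reductive group $G$ over a field $E$ \emph{split} if $G^0$ has a split maximal torus and $G(E)$ meets every geometric component of $G$. A reductive $F$-group is \emph{tame at} a discrete valuation $v$ if it splits over a finite tamely ramified extension of the completion $F_v$. Here the residue extension is required to be separable. The group is \emph{tame} if it is tame at every divisorial valuation.

\begin{example}\label{ex:tame}
If $\operatorname{char}k=0$, every reductive group is tame. If $\operatorname{char}k=p>0$, a group is tame when it splits over a Galois extension of degree prime to $p$. This covers the groups of \cite{GP} mentioned in the introduction, since their maximal tori split over such extensions. For odd $p$ it also covers orthogonal and spin groups of any rank. The group $\mathrm{SL}_1(A)$ is tame when the algebra $A$ splits over a tamely ramified extension at each divisorial valuation, even if $p$ divides its index.
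\end{example}

\begin{proposition}\label{prop:dvr}
Let $E$ be a complete discretely valued field with valuation ring $O$ and uniformizer $\pi$. Let $G$ be a reductive $E$-group that splits over a finite tamely ramified extension. Then for all sufficiently divisible $m$, the group $G_{E(\pi^{1/m})}$, with its natural action of $\mu_m$, extends to a $\mu_m$-equivariant reductive group scheme over $O[\pi^{1/m}]$.
\end{proposition}

\begin{proof}
By base change it suffices to find one such $m$. We may assume that the splitting field is $L=E'(\pi^{1/e})$, where $e\in O^\times$, and $E'/E$ is finite unramified Galois and contains the $e$-th roots of unity. Put $\Gamma=\Gal(L/E)$, and choose a point $h_\gamma\in G(L)$ in each geometric component $\gamma$.

Let $V$ be the rational dual of the character group of $G^0_L$. Taking valuations of characters defines a homomorphism $\nu\colon G^0(\bar E)\to V$. We claim that $\nu$ extends to a Galois equivariant crossed homomorphism on $G(\bar E)$. Indeed, $G^0(\bar E)\rtimes\Aut(\bar E/L)$ is a normal subgroup of finite index in $\Delta=G(\bar E)\rtimes\Aut(\bar E/E)$, and $(g,\sigma)\mapsto\nu(g)$ is a $\Delta$-equivariant homomorphism on it. Finite groups have no higher cohomology with coefficients in $V$. So this homomorphism extends to a cocycle on $\Delta$, which we may modify by a coboundary so that it vanishes on $\Aut(\bar E/E)$. This proves the claim. We again write $\nu$ for the extension.

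We now use the reduced building of the split group $G^0_L$; see \cite{BT}. It embeds equivariantly in the building over each finite extension of $L$. The finite group $\Gamma$ has a fixed point, and hence fixes the barycenter $x$ of a facet. For each $\gamma$, the points $x$ and $h_\gamma x$ are rational points of the apartment of some split maximal torus $S_\gamma$. The rational cocharacter space of $S_\gamma$ is the direct sum of $V$ and the space of rational translations of the apartment. So if $m$ is a sufficiently divisible multiple of $e$ and $a=\pi^{1/m}$, there are cocharacters $\lambda_\gamma$ of $S_\gamma$ such that
\[
g_\gamma:=\lambda_\gamma(a)h_\gamma\quad\text{satisfies}\quad g_\gamma x=x,\qquad\nu(g_\gamma)=0.
\]
In the same way we may assume that $x=\lambda(a)x_0$. Here $x_0$ is a hyperspecial vertex over $L$, and $\lambda$ is a cocharacter of a split maximal $L$-torus whose apartment contains $x_0$. After enlarging $L$, we may also assume that $m=eq$, with $q$ a power of the characteristic exponent of the residue field. Then $\Gamma$ acts on $L':=L(a)=L\otimes_EE(\pi^{1/q})$ through the first factor. Let $O'$ be the valuation ring of $L'$.

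Over $L'$ the point $x$ is hyperspecial. It therefore defines a reductive $O'$-model $\cG^0$ of $G^0$, with
\[
\cG^0(O')=\{g\in G^0(L')\mid gx=x,\ \nu(g)=0\}.
\]
The $g_\gamma$ normalize $\cG^0$, and $g_\gamma g_{\gamma'}\in\cG^0(O')g_{\gamma\gamma'}$. Hence $\cG=\coprod_\gamma\cG^0g_\gamma$ is a reductive model of $G_{L'}$. It depends only on $x$ and $\nu$, so it is stable under $\Gamma$.

It is also stable under $\mu_q$, which acts on $L'$ over $L$. Indeed, $\cG^0$ is the conjugate by $\lambda(a)$ of the model at $x_0$, which is defined over the valuation ring of $L$. A point $\zeta$ of $\mu_q$ multiplies $\lambda(a)$ by $\lambda(\zeta)$, and this is a point of the model at $x_0$. So $\cG^0$ is stable. Similarly $\zeta$ sends $g_\gamma$ to $\lambda_\gamma(\zeta)g_\gamma$, and $\lambda_\gamma$ extends to a cocharacter of $\cG^0$ because $x$ lies in the apartment of $S_\gamma$.

Unramified descent along $E'/E$ now gives a model over $O[a]$. It is stable under $\mu_q$, and also under $\mu_e$, which over $E'$ is the inertia subgroup of $\Gamma$. So it is stable under $\mu_m=\mu_e\times\mu_q$.
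\end{proof}

Let $D\supseteq X$ be a strict normal crossings divisor on a regular model $\X$. Let $\rho\colon\Y\to\X$ be the stack obtained by extracting an $m$-th root of each component of $D$ \cite{Cad}. It has the following local description. Suppose that $\Spec A$ maps to an open subset of $\X$ on which the components of $D$ have equations $\pi_1,\dots,\pi_r$. Then
\[
\Y_A=[\Spec A'/\mu_m^r],\qquad A'=A[a_1,\dots,a_r]/(a_i^m-\pi_i).
\]
Thus $\rho$ is an isomorphism away from $D$. On quasi-coherent sheaves, $\rho_*$ takes the part of degree zero, so it is exact and commutes with base change.

If $\cZ$ is smooth and affine over $\Y$, let $\cZ^\flat(A)$ be the set of its sections over $\Y_A$. Locally on $\X$, the functor $\cZ^\flat$ is the fixed locus of $\mu_m^r$ in a Weil restriction. So it is a scheme that is affine and of finite type over $\X$, and it is smooth by Lemma~\ref{lem:hensel}.

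We say that $(\X,D)$ is \emph{adapted} to a reductive $F$-group $G$ if $G$ extends to a reductive group scheme over $\X\smallsetminus D$ and is tame at the generic points of $D$.

\begin{proposition}\label{prop:extend}
Let $(\X,D)$ be adapted to $G$. For a suitable $m$, the group $G$ extends to a reductive group scheme $\cG$ over $\Y$ with the following property. Every $G$-torsor $Z$ with class in $\Sha_{\X^{(1)}}(F,G)$ extends to a $\cG$-torsor $\cZ$ such that $\cZ^\flat(\wh R_\eta)\ne\emptyset$ for each generic point $\eta$ of $X$.
\end{proposition}

\begin{proof}
Choose $m$ so that Proposition~\ref{prop:dvr} applies at every generic point $\xi$ of $D$, and let $\pi\in F$ be a uniformizer at $\xi$. For affine schemes, models over a discrete valuation ring correspond to models over its completion \cite[Section~6.2, Proposition~D.4]{BLR}. So the model over $\wh R_\xi[\pi^{1/m}]$ descends to $\mc O_{\X,\xi}[\pi^{1/m}]$. Its coordinate ring is an intersection of graded subrings, and hence is graded. We spread these models out and glue them to the model over $\X\smallsetminus D$. This extends $G$ to the part of $\Y$ lying over the complement of finitely many closed points. If $A$ is the local ring of $\X$ at one of these points, then $A'$ is a regular local ring of dimension two. So Lemma~\ref{lem:purity} gives $\cG$.

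The torsor $Z$ extends to a $\cG$-torsor over a dense open subset of $\X\smallsetminus D$. At each of the finitely many codimension one points $\xi$ outside this subset, choose a point of $Z(F_\xi)$. This identifies $Z_{F_\xi}$ with the generic fiber of the trivial $\cG$-torsor over $\Y_{\wh R_\xi}$. Now descend, spread out, and apply Lemma~\ref{lem:purity} as before. The chosen points lie in $\cZ^\flat(\wh R_\xi)$ by construction.
\end{proof}

\section{Local points on torsors}

We now show that the torsors in Proposition~\ref{prop:extend} have points over the patching fields. The section along a component of $X$ may have poles, and $\cZ$ may be non-trivial at a crossing point of $D$. The following lifting result deals with both difficulties.

\begin{proposition}\label{prop:lift}
Let $R$ be a complete regular local ring with regular system of parameters $\pi,u$. For $m,n\ge1$, let $\mu=\mu_m\times\mu_n$ act on $R'=R[a,b]/(a^m-\pi,\,b^n-u)$. Let $\cG$ be a $\mu$-equivariant reductive group scheme over $R'$, and let $\cZ$ be a $\mu$-equivariant $\cG$-torsor. Then every invariant section $z$ of $\cZ$ over $R'[1/b]/(a)$ lifts to an invariant section over $R'[1/b]$.
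\end{proposition}

\begin{proof}
Let $\kappa$ be the residue field of $R$. Following \cite{AHH}, consider
\[
S=R'[s,s']/(ss'-b),\qquad\bar S=S/(a).
\]
Let $\mu$ fix $s'$ and act on $s$ as it does on $b$. Let $\Gm$ fix $R'$ and act on $s$ and $s'$ with weights $1$ and $-1$. Unless stated otherwise, equivariance in this proof refers to $\mu\times\Gm$. Since $R'/(a)$ is a discrete valuation ring with uniformizer $b$, the ring $\bar S$ is a regular domain of dimension two. Its origin $o$, given by $s=s'=0$, has residue field $\kappa$. Lemma~\ref{lem:hensel} applies to each of the pairs
\[
\bigl(\kappa[s'],(s')\bigr),\qquad\bigl(\bar S,(s,s')\bigr),\qquad\bigl(S[1/s],(a)\bigr),\qquad\bigl(S[1/s'],(a)\bigr),
\]
because the rings are Noetherian domains whose graded pieces are cyclic $R$-modules. We apply it to schemes of isomorphisms between equivariant $\cG$-torsors, which are smooth and affine.

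Use $z$ to glue the pullback of $\cZ$ over $\bar S[1/s]$ to the trivial torsor over $\bar S[1/s']$. By Lemma~\ref{lem:purity}, the result extends to an equivariant $\cG$-torsor $\bar\cE$ over $\bar S$. Let $E$ be its fiber at $o$. By Lemma~\ref{lem:hensel}, the restriction of $\bar\cE$ to the line $\Spec\bar S/(s)=\Spec\kappa[s']$ is equivariantly isomorphic to the constant torsor with fiber $E$. The point $s'=1$ of this line is fixed by $\mu$, and there $\bar\cE$ has a $\mu$-invariant section. Hence $E$ has a $\mu$-invariant $\kappa$-point. This point identifies $E$ with $\cG_\kappa$, in such a way that $\Gm$ acts by left multiplication through a cocharacter $\lambda_0\colon\Gm\to\cG_\kappa^\mu$.

Let $H$ be the fixed locus of $\mu$ in the Weil restriction of $\cG$ to $R$. It is a smooth affine $R$-group. By Lemma~\ref{lem:hensel}, the map $H_\kappa\to\cG_\kappa^\mu$ is surjective, and its kernel is a successive extension of vector groups. The pullback of this map along $\lambda_0$ is split by a maximal torus, so $\lambda_0$ lifts to $H_\kappa$. Cocharacters of a smooth affine group over a complete local ring lift from the residue field \cite[IX, Th\'eor\`emes~3.6 and~7.1]{SGA3}. Thus $\lambda_0$ lifts to a $\mu$-invariant cocharacter $\lambda$ of $\cG$.

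Let $\cE$ be the trivial $\cG$-torsor over $S$, with the action of $\Gm$ twisted by left multiplication by $\lambda$. Its fiber at $o$ is $E$, so $\cE_{\bar S}\cong\bar\cE$ by Lemma~\ref{lem:hensel}. We thus have an invariant section of $\cE$ over $\bar S[1/s']$ and an equivariant isomorphism $\cE\to\cZ$ over $\bar S[1/s]$, whose composite on the overlap is $z$. By Lemma~\ref{lem:hensel}, they lift to $S[1/s']$ and $S[1/s]$ respectively. The composite of the lifts is an invariant section of $\cZ$ over $S[1/ss']=R'[1/b][s',1/s']$. Being $\Gm$-invariant, it is defined over $R'[1/b]$, and it lifts $z$.
\end{proof}

We return to the setting of Proposition~\ref{prop:extend}. Let $X_1$ be a component of $X$, with ideal $J$, and let $\cI\subset\mc O_\Y$ be the ideal of its $m$-th root. Let $U\subset X_1$ be a non-empty affine open subset that meets no other component of $D$. Let $U'=U\smallsetminus\{P_1,\dots,P_r\}$ for closed points $P_i\in U$, and let $\wp_i$ be the branch at $P_i$.

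\begin{lemma}\label{lem:factor}
In this situation the following hold.
\begin{enumerate}
\item The sequence $0\to\wh R_U\to\wh R_{U'}\times\prod_i\wh R_{P_i}\to\prod_i\wh R_{\wp_i}\to0$ is exact.
\item If $g_i\in\cG^\flat(\wh R_{\wp_i})$ are congruent to $1$ modulo $\cI$, then there are $h\in\cG^\flat(\wh R_{U'})$ and $h_i\in\cG^\flat(\wh R_{P_i})$ with $g_i=hh_i^{-1}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $J$, the sequence in (1) is exact by approximation in the Dedekind domain $k[U]$. It stays exact after tensoring with the invertible modules $J^j/J^{j+1}$. Since all its terms are $J$-adically complete, (1) follows.

For (2), let $A$ be one of the rings $\wh R_{U'}$, $\wh R_{P_i}$, $\wh R_{\wp_i}$. For $j\ge1$, let $\cG_j(A)\subset\cG^\flat(A)$ be the group of sections congruent to $1$ modulo $\cI^j$. Since $\cG^\flat$ is affine and $\cI^m=J\mc O_\Y$, the group $\cG^\flat(A)$ is complete for this filtration. Quasi-coherent sheaves on $\Y_A$ have no higher cohomology, so sections of $\cG$ lift through the successive thickenings. It follows that
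\[
\cG_j(A)/\cG_{j+1}(A)=M_j\otimes_{k[U]}A/JA,\qquad M_j=\Gamma\bigl(U,\rho_*(\Lie\cG\otimes\cI^j/\cI^{j+1})\bigr).
\]
Suppose that $g_i\in\cG_j(\wh R_{\wp_i})$ for all $i$. Tensoring the surjection in (1) with $M_j$, we find $h\in\cG_j(\wh R_{U'})$ and $h_i\in\cG_j(\wh R_{P_i})$ such that $h^{-1}g_ih_i\in\cG_{j+1}(\wh R_{\wp_i})$. We repeat this for $j=1,2,\dots$ and pass to the limit.
\end{proof}

\begin{theorem}\label{thm:points}
Let $(\X,D)$ be adapted to a reductive group $G$, and let $Z$ be a $G$-torsor with class in $\Sha_{\X^{(1)}}(F,G)$. Then $Z(F_P)\ne\emptyset$ for every closed point $P\in X$. Moreover $Z(F_U)\ne\emptyset$ for every non-empty affine open $U\subset X$ that meets only one component of $D$.
\end{theorem}

\begin{proof}
Take $\cG$ and $\cZ$ as in Proposition~\ref{prop:extend}. Fix a component $X_1$ of $X$, with generic point $\eta$, and a point $z_\eta\in\cZ^\flat(\wh R_\eta)$.

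Let $P\in X_1$ be closed, let $\pi$ be a local equation of $X_1$ at $P$, and let $\wp$ be the corresponding branch. If a second component of $D$ passes through $P$, let $u$ be a local equation for it and put $n=m$. Otherwise let $u\in\mc O_{\X,P}$ be any element completing $\pi$ to a regular system of parameters, and put $n=1$. With $R=\wh R_P$, we have $\Y_R=[\Spec R'/\mu]$ in the notation of Proposition~\ref{prop:lift}. The image of $z_\eta$ in $\cZ^\flat(\wh R_\wp)$ reduces modulo $\cI$ to an invariant section over $R'[1/b]/(a)$. That proposition therefore gives
\begin{equation}\label{eq:zP}
z_P\in\cZ^\flat(\wh R_P[1/u]),\qquad z_P\equiv z_\eta\pmod{\cI}\quad\text{over }\wh R_\wp.
\end{equation}
The generic fiber of $\cZ^\flat$ is $Z$, so $Z(F_P)\ne\emptyset$.

Now let $U\subset X_1$ be as in the statement. The reduction of $z_\eta$ modulo $J$ is a rational section of $\cZ^\flat$ over $U$. It is regular on $U'=U\smallsetminus\{P_1,\dots,P_r\}$ for some closed points $P_i$. Since $\cZ^\flat$ is smooth and affine, it lifts to $z'\in\cZ^\flat(\wh R_{U'})$. By~\eqref{eq:zP}, we have $z_{P_i}=z'g_i$, where $g_i\in\cG^\flat(\wh R_{\wp_i})$ is congruent to $1$ modulo $\cI$. Write $g_i=hh_i^{-1}$ as in Lemma~\ref{lem:factor}(2). Then $z'h=z_{P_i}h_i$ in $Z(F_{\wp_i})$ for all $i$.

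Let $f$ be a regular function on the affine variety $Z$. Its values at $z'h$ and at $z_{P_i}h_i$ lie in the subrings $F\cdot\wh R_{U'}$ and $F\cdot\wh R_{P_i}$, since the parameters $u$ were chosen in $F$. As $F$ is the fraction field of $R_U$, there is a non-zero $c\in R_U$ such that the values of $cf$ lie in $\wh R_{U'}$ and in the $\wh R_{P_i}$. By Lemma~\ref{lem:factor}(1), they come from an element of $\wh R_U$. So $f(z'h)\in F_U$ for all $f$, and hence $z'h\in Z(F_U)$.
\end{proof}

\section{Local-global principles for torsors}

In Subsection~\ref{ssec:tame} we compare the obstruction sets for tame groups. In Subsection~\ref{ssec:wild} we construct the tori for which the comparison fails.

\subsection{Local-global principles for tame groups}\label{ssec:tame}

The results of the previous section give the following.

\begin{theorem}\label{thm:main}
Let $G$ be a reductive group over a semi-global field $F$, and let $(\X,D)$ be adapted to $G$. Let $\cP$ be a patching set containing the crossing points of $D$. Then
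\begin{multline*}
\Sha_\cP(F,G)=\Sha_X(F,G)=\Sha_{\Omega_F}(F,G)\\
=\Sha_{\Omega^1_F}(F,G)=\Sha_{\mathrm{dvr}}(F,G)=\Sha_{\X^{(1)}}(F,G).
\end{multline*}
In particular, each of these sets is in bijection with the set of double cosets in~\eqref{eq:cosets}.
\end{theorem}

\begin{proof}
Each $U\in\mc U$ is affine and meets only one component of $D$. So by Theorem~\ref{thm:points}, the last set in~\eqref{eq:chain} is contained in the first.
\end{proof}

\begin{corollary}\label{cor:main}
Let $G$ be a linear algebraic group over $F$. Suppose that $\operatorname{char}k=0$, or that $G$ is reductive and tame. Then the equalities of Theorem~\ref{thm:main} hold for some regular model $\X$ and some patching set $\cP$.
\end{corollary}

\begin{proof}
If $\operatorname{char}k=0$, the unipotent radical of $G$ has trivial $H^1$ over every extension of $F$. So over any such extension, a $G$-torsor is trivial if and only if the induced torsor under the reductive quotient is. By Example~\ref{ex:tame}, we may therefore assume that $G$ is reductive and tame. It extends to a reductive group scheme over a dense open subset of the generic fiber of a model. By resolution of excellent surfaces \cite{Lip} and embedded resolution of curves, we may assume that the model is regular and that the complement $D$ of this subset is a strict normal crossings divisor. Then $(\X,D)$ is adapted to $G$.
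\end{proof}

\begin{example}
Let $G$ be connected, reductive, and rational as an $F$-variety. Then $\Sha_X(F,G)$ is trivial by \cite[Theorem~9.1]{HHK15}. So if $(\X,D)$ is adapted to $G$, a $G$-torsor is trivial as soon as it is trivial over the completions at the divisors of $\X$. No condition on the ramification locus of the torsor, or on the residue characteristic, is needed.
\end{example}

\subsection{Local-global principles for wild tori}\label{ssec:wild}

Fix a prime $p$. Put $q=p$ if $p$ is odd, and $q=4$ if $p=2$. Let $C$ be an ordinary elliptic curve over $\mathbb F_p$. Let $k$ be the perfect closure of the union of the function fields $\mathbb F_p(C^n)$, and put $X=C_k$, with origin $0$.

\begin{lemma}\label{lem:pic}
Every dense open $U\subset X$ contains a $k$-point $P$ such that $2P\ne0$ and $[P]\notin p\Pic(U)$.
\end{lemma}

\begin{proof}
The projections $C^n\to C$ define distinct non-torsion points $P_1,P_2,\ldots\in X(k)$. Suppose that $P_i-P_j=pQ$, with $i\ne j$ and $Q\in X(k)$. Let $\varphi$ be the Frobenius endomorphism of $C$. For large $r$ and $n$, the point $\varphi^r(Q)$ is a rational map $C^n\to C$, and hence a morphism. Restricting it to the $i$-th factor gives $f\colon C\to C$ with $[p]\circ f=\varphi^r$. On geometric points, $\varphi^r$ is injective and $f$ is surjective, so $[p]$ is injective. This is impossible because $C$ is ordinary. Thus the $[P_i]$ are distinct in $\Pic(X)/p$. The kernel of $\Pic(X)/p\to\Pic(U)/p$ is finite, so all but finitely many $P_i$ have the required properties.
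\end{proof}

Let $K$ be obtained from the fraction field of the Witt ring $W(k)$ by adjoining a primitive $pq$-th root of unity. Normalize valuations by $v(t)=1$. Then $v(p)=p(p-1)$ for odd $p$, and $v(2)=4$ for $p=2$. Lifting a Weierstrass equation of $X$ gives a smooth projective $T$-curve $\X$. Let $F$ be its function field, and let $x\in F$ be the first Weierstrass coordinate. Consider the Galois extension
\[
L=F\bigl(\sqrt[q]{1+t},\ \sqrt[q]{1+tx}\bigr).
\]

The finite group $M=R_{L/F}(\mu_p)/\mu_p$ embeds in a power $S$ of the torus $R_{L/F}(\Gm)$. Our torus is $G=S/M$. For a field $E\supseteq F$, consider the coboundary maps
\[
G(E)\longrightarrow H^1(E,M)\longrightarrow H^2(E,\mu_p).
\]
The first is surjective by Hilbert's Theorem~90. The image of the second consists of the classes that vanish over the compositum $EL$. Having fixed a primitive $p$-th root of unity, we identify $H^2(E,\mu_p)$ with $K_2(E)/p$ by the Merkurjev--Suslin theorem \cite{MS}. We obtain a surjective homomorphism, functorial in $E$,
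\[
\beta\colon G(E)\longrightarrow\ker\bigl(K_2(E)/p\to K_2(EL)/p\bigr).
\]
For a closed point $P\in X$ with branch $\wp$, let $r_P\colon G(F_\wp)\to\Z/p$ be the composite of $\beta$, the tame symbol of $F_\wp$, and the valuation $\ord_P$ on the residue field of $F_\wp$.

\begin{lemma}\label{lem:residue}
Let $P\in X$ be a closed point.
\begin{enumerate}
\item If $P\ne0$, then $r_P$ vanishes on $G(F_P)$.
\item If $P\in X(k)$ and $2P\ne0$, then $r_P$ does not vanish on $G(F_\wp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\alpha\in\beta(G(F_P))$. For each height one prime $\mathfrak p$ of $\wh R_P$, let $\partial_{\mathfrak p}\alpha\in\kappa(\mathfrak p)^\times/p$ be its tame symbol. Let $\ord\colon\kappa(\mathfrak p)^\times\to\Z$ be the order function of the one-dimensional local domain $\wh R_P/\mathfrak p$. Since the Gersten sequence is a complex \cite[Section~7.5]{Qui}, we have $\sum_{\mathfrak p}\ord(\partial_{\mathfrak p}\alpha)=0$ in $\Z/p$. So it suffices to show that each term with $\mathfrak p\ne\wp$ vanishes.

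For such $\mathfrak p$, the field $\kappa(\mathfrak p)$ has characteristic zero. As $1+t$ and $1+tx$ are units of $\wh R_P$, the extension $F_PL/F_P$ is unramified at $\mathfrak p$. Hence a representative $c$ of $\partial_{\mathfrak p}\alpha$ becomes a $p$-th power after $q$-th roots of these two units are adjoined. By Kummer theory,
\[
c^{q/p}\in(1+t)^\Z(1+tx)^\Z\,\kappa(\mathfrak p)^{\times q}.
\]
Therefore $p$ divides $\ord(c)$.

For (2), since $k$ is perfect, we may choose $c\in T$ such that $u=x-c^q$ vanishes at $P$. Then $u$ restricts to a uniformizer of $X$ at $P$, so the tame symbol of $\{t,u\}$ has valuation $\pm1$. By the surjectivity of $\beta$, it suffices to show that $\{t,u\}$ vanishes in $K_2(N)/p$, where $N=F_\wp L$.

Let $O_N$ be the valuation ring of $N$. For odd $p$, let $B\subset O_N$ consist of the elements congruent to a $p$-th power modulo $p$, and put $\delta=p$. For $p=2$, let $B$ consist of the elements congruent modulo $4$ to $y^4+2z^2$ for some $y,z\in O_N$, and put $\delta=2\sqrt2\in T$. In both cases $B$ is a subring. For $p=2$ this follows from the congruences
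\begin{align*}
(y^4+2z^2)+(y'^4+2z'^2)&\equiv(y+y')^4+2(yy'+z+z')^2\pmod4,\\
(y^4+2z^2)(y'^4+2z'^2)&\equiv(yy')^4+2(y^2z'+y'^2z)^2\pmod4.
\end{align*}
Every element of $B$ is a $p$-th power modulo $\delta$. For $p=2$, this is because $y^4+2z^2\equiv(y^2+\sqrt2z)^2$ modulo $\delta$.

The ring $B$ contains the $q$-th powers $1+t$, $1+tx$, and $c^q$. Hence it contains $t$ and $-tu$, both of which have valuation $1<v(\delta)$. Up to $p$-th powers in $N^\times$, they are therefore of the form $1-y_1$ and $1-y_2$, with $v(y_i)\ge v(\delta)-1$. We may assume that $y_1\ne0$. The Steinberg relations for $y_1$ and $y_1(1-y_2)$ give the last of the following equalities in $K_2(N)/p$ (compare \cite[Section~4]{BK}):
\[
\{t,u\}=\{t,-tu\}=\{1-y_1,1-y_2\}=\Bigl\{y_1(1-y_2),\ 1+\frac{y_1y_2}{1-y_1}\Bigr\}.
\]
An element $1+y$ of $N$ is a $p$-th power if $v(y)>p\,v(p)/(p-1)$. This bound is $p^2$ for odd $p$, and $8$ for $p=2$. In these two cases $v(y_1y_2)$ is at least $2p^2-2p-2>p^2$, and at least $10$, respectively. So the last symbol vanishes.
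\end{proof}

\begin{theorem}\label{thm:wild}
Let $F$ and $G$ be as above. For every regular model $\X'$ of $F$, with closed fiber $X'$, and every patching set $\cP\subset X'$, we have
\[
\Sha_\cP(F,G)\subsetneq\Sha_{X'}(F,G).
\]
\end{theorem}

\begin{proof}
Since $\X$ is smooth of genus one, it is the minimal regular model of $F$. So there is a morphism $\X'\to\X$, which is an isomorphism away from finitely many closed points of $\X$. Hence there is a dense open $U\subset X\smallsetminus\{0\}$ such that $F_U$ contains one of the patching fields attached to $\cP$. We also have $\Sha_X(F,G)\subseteq\Sha_{X'}(F,G)$. It therefore suffices to find a torsor $Z$ with class in $\Sha_X(F,G)$ such that $Z(F_U)=\emptyset$.

Choose $P\in U$ as in Lemma~\ref{lem:pic}, with branch $\wp$. By Lemma~\ref{lem:residue}(2), there is $g\in G(F_\wp)$ with $r_P(g)\ne0$. Apply~\eqref{eq:cosets} to the patching set $\{P\}$ on $\X$. This gives a torsor $Z$ with class in $\Sha_X(F,G)$, together with points $z_0\in Z(F_{X\smallsetminus\{P\}})$ and $z_P\in Z(F_P)$ such that $z_P=z_0g$ over $F_\wp$.

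Suppose that $z\in Z(F_U)$. Write $z=z_0h=z_Ph_P$, with $h\in G(F_{U\smallsetminus\{P\}})$ and $h_P\in G(F_P)$. Then $h=gh_P$ in $G(F_\wp)$. Let $f\in k(X)^\times$ represent the tame symbol of $\beta(h)$ at the generic point of $X$. For each closed point $Q\in U$, we have $\ord_Q(f)\equiv r_Q(h)$ modulo $p$. If $Q\ne P$, then $h\in G(F_Q)$, and so $r_Q(h)=0$ by Lemma~\ref{lem:residue}(1). The same lemma gives $r_P(h)=r_P(g)\ne0$. Thus the divisor of $f$ on $U$ is congruent modulo $p$ to $jP$, with $j$ prime to $p$. It follows that $[P]\in p\Pic(U)$, contrary to the choice of $P$.
\end{proof}

The torsors used in this proof all lie in $\Sha_X(F,G)$ for the one model $\X$. So the theorem leaves open whether, for an arbitrary linear algebraic group, some regular model satisfies $\Sha_X(F,G)=\Sha_{\mathrm{dvr}}(F,G)$.

\end{document}
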